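\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BE}{{\mathbb E}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{A short existence proof for semilinear equations\\
with Dirichlet operators and smooth measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Klimsiak and Rozkosz on
existence and uniqueness for $-Au=f(\cdot,u)+\mu$, where $A$ is the
generator of a regular Dirichlet form, $f$ is monotone and $\mu$ is a
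smooth measure. We replace the potential kernel $R$ by $R+\frac1nI$ and
solve the resulting equation by monotone iteration. A pointwise Kato
inequality shows that these solutions converge. Neither stochastic
calculus nor compactness is used, and the solution of the associated
backward stochastic differential equation is obtained as a consequence.
\end{abstract}

\noindent{\em Keywords:} Semilinear elliptic equation, Smooth measure,
Dirichlet form, Potential kernel, Kato's inequality.
\medskip\\
{\em Mathematics Subject Classification (2020):} Primary 35J61, 35R06;
Secondary 31C25, 60J45.

\section{Introduction}

Consider a regular symmetric Dirichlet form $(\EE,D[\EE])$ on $L^2(E;m)$,
where $E$ is a locally compact separable metric space and $m$ is a Radon
measure with full support, and denote its generator by $A$. This note is
concerned with the equation
\begin{equation}
\label{eq:pde}
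-Au=f(\cdot,u)+\mu,
\end{equation}
in which $\mu$ is a signed smooth measure.

Let $\BX=(\Omega,\FF,\FF_t,X,P_x)$ be the Hunt process of the form, with
life-time $\zeta$. Let $A^{\mu^+},A^{\mu^-}$ be the positive continuous
additive functionals (PCAFs) with Revuz measures $\mu^+,\mu^-$. We put
$A^\mu=A^{\mu^+}-A^{\mu^-}$; its variation is
$|A^\mu|=A^{\mu^+}+A^{\mu^-}$. Write $f_u=f(\cdot,u)$. Following Klimsiak
and Rozkosz \cite{KR}, we call a quasi-continuous function $u:E\to\BR$ a
{\em probabilistic solution} of (\ref{eq:pde}) if for quasi-every (q.e.)
$x\in E$,
\begin{equation}
\label{eq:fk}
\BE_x\int_0^\zeta|f_u(X_t)|\,dt<\infty,\qquad
u(x)=\BE_x\int_0^\zeta f_u(X_t)\,dt+\BE_xA^\mu_\zeta.
\end{equation}
The hypotheses of \cite{KR} are as follows.
\begin{enumerate}
\item[(A1)] $f:E\times\BR\to\BR$ is Borel, and $f(x,\cdot)$ is continuous
for each $x$.
\item[(A2)] $f(x,\cdot)$ is nonincreasing for each $x$.
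\item[(A3$'$)] For each $r>0$ and q.e. $x$, $P_x$-a.s.
$\int_0^tF_r(X_s)\,ds<\infty$ for all $t\ge0$, where
$F_r=\sup_{|y|\le r}|f(\cdot,y)|$.
\item[(A4$'$)]
$\BE_x\int_0^\zeta|f(X_t,0)|\,dt+\BE_x|A^\mu|_\zeta<\infty$ for
$m$-a.e. $x$.
\end{enumerate}
The main theorem of that paper, \cite[Theorem 4.7]{KR}, states that under
these hypotheses (\ref{eq:pde}) has exactly one probabilistic solution $u$
for which $u(X)$ is of class (D), that
$\BE_x\sup_{t\ge0}|u(X_t)|^q<\infty$ for $q\in(0,1)$, and that $u(X)$ is
the first component of the unique solution of a backward stochastic
differential equation (BSDE). We prove all these assertions in Theorem
\ref{th:main}. As in \cite{KR}, the form need not be transient, no Green
function is assumed to exist, and $\mu$ need not be a Radon measure.

The proof in \cite{KR} first solves the BSDE under each $P_x$. This takes
a fixed point argument for Lipschitz coefficients and three further
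approximations: of the coefficient, of the data and of the time horizon.
They are controlled by the It\^o--Tanaka formula and the
Burkholder--Davis--Gundy inequality. One then has to choose a version of
the solution that does not depend on $x$, and show that it is compatible
with the shifts, in order to write it as $u(X)$. BSDEs remain the basic
tool in the later papers \cite{KR2,KR3,KRS}. Proofs without BSDEs are
known under other assumptions. Brezis and Strauss \cite{BS} treat $L^1$
data and nonlinearities independent of $x$. Schauder's theorem is used in
\cite{BH} for balayage spaces, and in \cite[Theorem 4.16]{K} for
absolutely continuous resolvents under a growth restriction on $f$. The
compactness needed there is not available for a general Dirichlet form, as
the example $A=-I$ shows.

Our argument has one fixed point step and one passage to the limit. Let
$R$ be the potential kernel of $\BX$ and $g=f-f(\cdot,0)$. Then
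(\ref{eq:fk}) takes the form $u=h+Rg_u$ with a known function $h$. We
first solve
\begin{equation}
\label{eq:idea}
z_n=h+\Big(R+\frac1nI\Big)g_{z_n}.
\end{equation}
Up to the factor $1/n$, the kernel $R+\frac1nI$ is the potential kernel of
a Markov chain. For this reason (\ref{eq:idea}) can be solved by monotone
iteration, with no truncation of $f$ or $\mu$. To compare $z_n$ with $z_l$
we use the inequality
\[
R|\varphi|\le2R\big(\one_{\{\varphi R\varphi\ge0\}}|\varphi|\big),
\qquad\varphi=g_{z_n}-g_{z_l}.
\]
At the points where $\varphi R\varphi\ge0$, monotonicity of $g$ forces
$|z_n-z_l|$ to be of order $1/n+1/l$, and convergence follows.

Several ingredients are classical. Equation (\ref{eq:idea}) is a way of
writing the Yosida approximation of $g$ (see Remark \ref{rem:yosida}).
That approximation, and its reformulation as a fixed point problem for two
resolvents, are used in \cite{BS}. The iteration is the usual method of
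sub- and supersolutions. The inequality above is a form of Kato's
inequality \cite{Kato}. Related versions for Dirichlet operators and BSDEs
appear in \cite{K}, \cite[Lemma 2.3]{KR} and \cite[Proposition 2.4]{KRS};
we prove it with the difference quotients familiar from the theory of
accretive operators in $L^1$. Stopping times like those in Lemma
\ref{lem:dc} are used in \cite[Section 3]{KR2}. The contribution of this
note is the observation that these tools, applied pointwise to the kernel
$R$, give the whole theorem at once.

Section \ref{sec2} contains two lemmas on $R$. In Section \ref{sec3} we
solve the integral equation for an arbitrary Hunt process. In Section
\ref{sec4} we deal with exceptional sets and deduce the main theorem. No
result of \cite{KR} or of its sequels is used. We rely only on elementary
martingale theory and on textbook facts of linear potential theory, stated
at the beginning of Section \ref{sec4}.

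\section{The potential kernel of a Hunt process}
\label{sec2}

In this section and the next, $\BX$ is any Hunt process with Borel
transition function $(p_t)$ on a Borel set $E_0\subset E$, equipped with
its usual augmented filtration. Functions on $E_0$ are Borel and real
valued, and are extended by zero to the cemetery. Relations and limits
involving functions hold at {\em every} point of $E_0$.

Define the kernels
\[
R=\int_0^\infty p_t\,dt,\qquad
Q_n=n\int_0^\infty e^{-nt}p_t\,dt,\quad n\in\BN.
\]
The semigroup property gives the first of the following formulas, and
summation over $k\ge1$ gives the second:
\begin{equation}
\label{eq:series}
Q_n^k=\int_0^\infty\frac{n^kt^{k-1}}{(k-1)!}\,e^{-nt}p_t\,dt,\qquad
R=\frac1n\sum_{k=1}^\infty Q_n^k.
\end{equation}

By a {\em potential} we mean a finite function of the form
$v(x)=\BE_xC_\infty$, where $C$ is a PCAF of $\BX$ with empty exceptional
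set. Recall that $C$ is constant on $[\zeta,\infty)$. Sums of potentials
are potentials, and so is $R\varphi$ if $\varphi\ge0$ and
$R\varphi<\infty$. By the strong Markov property, for every finite
stopping time $\tau$,
\begin{equation}
\label{eq:markov}
v(X_\tau)=\BE_x(C_\infty-C_\tau\,|\,\FF_\tau),\quad P_x\mbox{-a.s.}
\end{equation}
In particular, $p_tv\le v$ and $p_tv\downarrow0$ as $t\to\infty$. By
(\ref{eq:series}), $Q_n^kv\le\frac{(nT)^k}{k!}v+p_Tv$ for every $T>0$.
Hence
\begin{equation}
\label{eq:pot}
Q_nv\le v,\qquad\lim_{k\to\infty}Q_n^kv=0.
\end{equation}

\begin{lemma}
\label{lem:kato}
If $R|\varphi|<\infty$, then
$R|\varphi|\le2R(\one_{\{\varphi R\varphi\ge0\}}|\varphi|)$.
\end{lemma}

\begin{proof}
Put $w=R\varphi$ and $\eta_n=|nw+\varphi|-|nw|$, so that
$|\eta_n|\le|\varphi|$. By (\ref{eq:series}), $w=Q_n(w+\varphi/n)$, and
therefore $|w|\le Q_n|w|+\frac1nQ_n\eta_n$. Iterating, we get
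\[
|w|\le Q_n^k|w|+\frac1n\sum_{j=1}^kQ_n^j\eta_n,\quad k\ge1.
\]
Since $|w|\le R|\varphi|$, letting $k\to\infty$ and using
(\ref{eq:series}), (\ref{eq:pot}) yields $0\le|w|\le R\eta_n$.
At a point where $\varphi w\ge0$ we have $\eta_n=|\varphi|$ for all $n$.
At a point where $\varphi w<0$ we have $\eta_n=-|\varphi|$ for large $n$.
Thus $\eta_n\to2\,\one_{\{\varphi w\ge0\}}|\varphi|-|\varphi|$, and the
lemma follows by dominated convergence.
\end{proof}

The second lemma is a dominated convergence theorem in which the majorant
$G\ge0$ may have $RG=\infty$. We require only that
\begin{equation}
\label{eq:loc}
P_x\Big(\int_0^tG(X_s)\,ds<\infty\mbox{ for all }t<\zeta\Big)=1,
\quad x\in E_0.
\end{equation}

\begin{lemma}
\label{lem:dc}
Let $G$ satisfy {\rm(\ref{eq:loc})} and let $v$ be a potential. If
$0\le\psi_j\le G$, $R\psi_j\le v$ and $\psi_j\to0$, then $R\psi_j\to0$.
\end{lemma}

\begin{proof}
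Let $\tau_k=k\wedge\inf\{t\ge0:\int_0^tG(X_s)\,ds>k\}$. Then
$\int_0^{\tau_k}G(X_s)\,ds\le k$ and $\lim_k\tau_k\ge\zeta$ a.s. By the
strong Markov property and (\ref{eq:markov}),
\[
R\psi_j(x)=\BE_x\int_0^{\tau_k}\psi_j(X_s)\,ds+\BE_xR\psi_j(X_{\tau_k})
\le\BE_x\int_0^{\tau_k}\psi_j(X_s)\,ds+\BE_x(C_\infty-C_{\tau_k}),
\]
where $C$ is the PCAF of $v$. For fixed $k$, the first term on the right
tends to zero as $j\to\infty$, by dominated convergence. The second tends
to zero as $k\to\infty$, because $C$ is continuous and constant on
$[\zeta,\infty)$, and $\BE_xC_\infty<\infty$.
\end{proof}

\section{Semilinear integral equations}
\label{sec3}

Let $g:E_0\times\BR\to\BR$ be a Borel function such that each $g(x,\cdot)$
is continuous, nonincreasing and vanishes at $0$. Let $v_1,v_2$ be
potentials. We set
\[
h=v_1-v_2,\qquad v=v_1+v_2,\qquad G=\max\{|g_v|,|g_{-v}|\},
\]
where $g_z=g(\cdot,z)$. Note that $|z|\le v$ implies $|g_z|\le G$. We
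begin with the approximating equation.

\begin{lemma}
\label{lem:approx}
For every $n\in\BN$ there is a function $z$ such that
\begin{equation}
\label{eq:approx}
|z|+R|g_z|\le v,\qquad z=h+Rg_z+\frac1ng_z.
\end{equation}
\end{lemma}

\begin{proof}
Write $Q=Q_n$ and $b=h-Qh$. Since $Qv_i\le v_i$, we have $|b|\le v-Qv$.
The map $y\mapsto y-g(x,y)/n$ is an increasing homeomorphism of $\BR$, and
\begin{equation}
\label{eq:sign}
|y-g(x,y)/n|=|y|+|g(x,y)|/n.
\end{equation}
Its inverse $J(x,\cdot)$ is therefore continuous and increasing, with
$|J(x,y)|\le|y|$. The function $J$ is Borel, because $J(x,y)\le a$ if and
only if $y\le a-g(x,a)/n$. For $|z|\le v$ put
\[
\Phi z=J(\cdot,Qz+b).
\]
The map $\Phi$ preserves order, and $|\Phi z|\le Qv+|b|\le v$. Hence
$\Phi^k(-v)$ increases, as $k\to\infty$, to a function $z$ with
$|z|\le v$. By dominated convergence $\Phi z=z$, that is,
\begin{equation}
\label{eq:fixed}
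z-g_z/n=Qz+b.
\end{equation}
From (\ref{eq:sign}) and (\ref{eq:fixed}) we get
$|z|+|g_z|/n\le Q|z|+v-Qv$. This inequality and (\ref{eq:fixed}) can be
written as
\[
v-|z|\ge\frac1n|g_z|+Q(v-|z|),\qquad z-h=\frac1ng_z+Q(z-h).
\]
We iterate both relations and use (\ref{eq:series}). Since $v-|z|\ge0$,
the first gives $v-|z|\ge R|g_z|$. Since $Q^k|z-h|\le2Q^kv\to0$, the
second gives $z-h=g_z/n+Rg_z$.
\end{proof}

\begin{theorem}
\label{th:int}
If $G$ satisfies {\rm(\ref{eq:loc})}, then there is exactly one function
$u$ such that
\begin{equation}
\label{eq:int}
R|g_u|<\infty,\qquad u=h+Rg_u.
\end{equation}
Moreover, $|u|+R|g_u|\le v$.
\end{theorem}

\begin{proof}
{\em Existence.} Let $z_n$ be the function of Lemma \ref{lem:approx}, and
put
\[
\varphi_n=g_{z_n},\qquad u_n=h+R\varphi_n=z_n-\varphi_n/n.
\]
Then $|\varphi_n|\le G$, $R|\varphi_n|\le v$ and $|z_n-u_n|\le G/n$. By
Lemma \ref{lem:kato},
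\begin{equation}
\label{eq:cauchy}
|u_n-u_l|\le R|\varphi_n-\varphi_l|\le2R\psi_{n,l},
\end{equation}
where
\[
\psi_{n,l}=\one_{\{(\varphi_n-\varphi_l)(u_n-u_l)\ge0\}}
|\varphi_n-\varphi_l|.
\]
Consider a point at which $\psi_{n,l}>0$, and suppose for definiteness
that $\varphi_n>\varphi_l$ there. At this point $u_n\ge u_l$ by the
definition of $\psi_{n,l}$, while $z_n<z_l$ because $g$ is nonincreasing.
Consequently,
\[
0<z_l-z_n\le(z_l-u_l)-(z_n-u_n)\le G/l+G/n.
\]
It follows that for every $x\in E_0$,
\[
\psi_{n,l}(x)\le\omega_x\big(G(x)/n+G(x)/l\big),
\]
where $\omega_x$ is the modulus of continuity of $g(x,\cdot)$ on
$[-v(x),v(x)]$. Thus $\psi_{n,l}\to0$ as $n,l\to\infty$. We also have
$\psi_{n,l}\le2G$ and $R\psi_{n,l}\le2v$. Lemma \ref{lem:dc}, applied
along arbitrary sequences $n_j,l_j\to\infty$, shows that
$R\psi_{n,l}\to0$.

By (\ref{eq:cauchy}), $u_n$ converges to some function $u$. Then also
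$z_n\to u$, and so $\varphi_n\to g_u$. By Fatou's lemma,
$|u|+R|g_u|\le v$ and
\[
R|\varphi_n-g_u|\le\liminf_{l\to\infty}R|\varphi_n-\varphi_l|\to0
\quad\mbox{as }n\to\infty.
\]
Letting $n\to\infty$ in $u_n=h+R\varphi_n$ gives (\ref{eq:int}).

{\em Uniqueness.} Let $u,u'$ satisfy (\ref{eq:int}) and put
$\varphi=g_u-g_{u'}$, so that $R\varphi=u-u'$. Since $g$ is nonincreasing,
$\varphi R\varphi<0$ wherever $\varphi\ne0$. By Lemma \ref{lem:kato},
$R|\varphi|=0$, and hence $u=u'$.
\end{proof}

\begin{remark}
\label{rem:yosida}
With $J$ as in the proof of Lemma \ref{lem:approx} we have
$z_n=J(\cdot,u_n)$. Thus $u_n$ solves (\ref{eq:int}) with $g$ replaced by
its Yosida approximation $g(x,J(x,y))=n(J(x,y)-y)$.
\end{remark}

\section{Probabilistic solutions and the associated BSDE}
\label{sec4}

We return to the Dirichlet form and its Hunt process. Recall that a Borel
set $N$ is {\em properly exceptional} if $m(N)=0$ and, for the process
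started outside $N$, a.s. neither $X$ nor its left limits visit $N$. The
restriction of $\BX$ to $E\setminus N$ is then a Hunt process. We use the
following standard facts.
\begin{enumerate}
\item[(F1)] A nearly Borel set that is $P_x$-a.s. not hit, for $m$-a.e.
$x$, has zero capacity. Every set of zero capacity is contained in a
properly exceptional set \cite[Theorems 4.1.1 and 4.2.1]{FOT}.
\item[(F2)] An excessive function $e$ of a Hunt process is nearly Borel
and finely continuous, and $t\mapsto e(X_t)$ is a.s. right continuous
(\cite[Chapter II]{BG}, \cite[Appendix A.2]{FOT}).
\item[(F3)] A function that is finite, nearly Borel and finely continuous
outside a properly exceptional set is quasi-continuous
\cite[Theorem 4.6.1]{FOT}.
\end{enumerate}
Note also that, by its definition, a quasi-continuous function is Borel
outside a Borel set of zero capacity. The next lemma is well known.

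\begin{lemma}
\label{lem:exc}
Let $N$ be properly exceptional, and let $e$ be an $m$-a.e. finite
excessive function of the restriction of $\BX$ to $E\setminus N$. Then $e$
is q.e. finite and quasi-continuous. If $x\notin N$ and $e(x)<\infty$,
then $e(X)$ is $P_x$-a.s. c\`adl\`ag and
\begin{equation}
\label{eq:max}
\BE_x\sup_{t\ge0}e(X_t)^q\le\frac{e(x)^q}{1-q},\quad q\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
If $e(x)<\infty$, then by (F2), $e(X)$ is a nonnegative right continuous
supermartingale under $P_x$. It is therefore c\`adl\`ag, and
$P_x(\sup_te(X_t)>\lambda)\le\min\{1,e(x)/\lambda\}$ for $\lambda>0$.
Integration against $q\lambda^{q-1}\,d\lambda$ gives (\ref{eq:max}). In
particular, the set $\{e=\infty\}$ is $P_x$-a.s. not hit, for $m$-a.e.
$x$. The remaining assertions follow from (F1)--(F3).
\end{proof}

\begin{definition}
A {\em solution of the BSDE} associated with (\ref{eq:pde}) under $P_x$ is
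a pair $(Y,M)$ with the following properties: $Y$ is adapted and
c\`adl\`ag, $M$ is a c\`adl\`ag local martingale, $Y_{t\wedge\zeta}\to0$
a.s. as $t\to\infty$, and for every $T>0$, a.s.
$\int_0^T|f(X_s,Y_s)|\,ds<\infty$ and
\begin{equation}
\label{eq:bsde}
Y_t=Y_{T\wedge\zeta}+\int_{t\wedge\zeta}^{T\wedge\zeta}
\big(f(X_s,Y_s)\,ds+dA^\mu_s\big)
-(M_{T\wedge\zeta}-M_{t\wedge\zeta}),\quad t\in[0,T].
\end{equation}
\end{definition}

Only the increments of $M$ on $[0,\zeta]$ enter (\ref{eq:bsde}), so we
normalize $M$ by $M_0=0$ and $M_t=M_{t\wedge\zeta}$. As in
\cite[Section 3]{KR}, uniqueness refers to solutions with $Y$ of class
(D). This means that the variables $Y_\tau$, where $\tau$ runs over the
finite stopping times, are uniformly integrable.

\begin{theorem}
\label{th:main}
Under {\rm(A1), (A2), (A3$'$)} and {\rm(A4$'$)}, equation
{\rm(\ref{eq:pde})} has a probabilistic solution $u$, and any two
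probabilistic solutions agree q.e. Moreover, for q.e. $x\in E$ the
following hold under $P_x$.
\begin{enumerate}
\item[\rm(i)] $u(X)$ is of class {\rm(D)}, and
$\BE_x\sup_{t\ge0}|u(X_t)|^q<\infty$ for all $q\in(0,1)$.
\item[\rm(ii)] The BSDE has a unique solution $(Y,M)$ with $Y$ of class
{\rm(D)}. Almost surely $Y_t=u(X_t)$ for all $t\ge0$, and $M$ is a
uniformly integrable martingale.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1. Existence of $u$.} Take a properly exceptional set $N$
containing the exceptional sets of $A^{\mu^+}$, $A^{\mu^-}$ and those in
(A3$'$) for $r\in\BN$. For $x\notin N$ and $i=1,2$ let
$v_i(x)=\BE_xC^i_\infty$, where
\[
C^1_t=A^{\mu^+}_t+\int_0^tf(X_s,0)^+\,ds,\qquad
C^2_t=A^{\mu^-}_t+\int_0^tf(X_s,0)^-\,ds.
\]
The functions $v_i$ are excessive, since
$p_tv_i(x)=\BE_x(C^i_\infty-C^i_t;\,t<\zeta)\uparrow v_i(x)$ as
$t\downarrow0$. They are $m$-a.e. finite by (A4$'$). By Lemma
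\ref{lem:exc} and (F1) we may enlarge $N$ so that they are finite and
Borel on $E_0=E\setminus N$. They are then potentials of the restriction
of $\BX$ to $E_0$.

Put $g=f-f(\cdot,0)$ and define $h,v,G$ as in Section \ref{sec3}. By
(\ref{eq:max}), almost every path of $v(X)$ is bounded by some $r\in\BN$,
and along this path $G(X_t)\le2F_r(X_t)$. Hence (A3$'$) implies
(\ref{eq:loc}). Let $u$ be the function of Theorem \ref{th:int}, extended
by zero to $N$. Since $R|f(\cdot,0)|\le v$ and
$h(x)=Rf(\cdot,0)(x)+\BE_xA^\mu_\zeta$, conditions (\ref{eq:int}) and
(\ref{eq:fk}) are equivalent on $E_0$. Furthermore,
\begin{equation}
\label{eq:diff}
u=(v_1+Rg_u^+)-(v_2+Rg_u^-)
\end{equation}
is a difference of potentials on $E_0$. By Lemma \ref{lem:exc}, $u$ is
quasi-continuous and $u(X)$ is $P_x$-a.s. c\`adl\`ag for $x\in E_0$. Thus
$u$ is a probabilistic solution.

{\em Step 2. Uniqueness of $u$.} Let $u'$ be another probabilistic
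solution. Choose a properly exceptional set $N'\supset N$ outside which
$u'$ is Borel and satisfies (\ref{eq:fk}). Theorem \ref{th:int}, applied
on $E\setminus N'$, shows that $u=u'$ there.

{\em Step 3. The process $Y=u(X)$.} Fix $x\in E_0$. Since $|u|\le v$,
(\ref{eq:markov}) gives
$|Y_\tau|\le\BE_x(C^1_\infty+C^2_\infty\,|\,\FF_\tau)$ for every finite
stopping time $\tau$. So $Y$ is of class (D), and (\ref{eq:max}) with
$e=v$ completes the proof of (i).

Put $K_t=\int_0^tf_u(X_s)\,ds+A^\mu_t$. Applying (\ref{eq:markov}) to the
two potentials in (\ref{eq:diff}), we get
\[
Y_t+K_t=\BE_x(K_\infty\,|\,\FF_t),\quad t\ge0.
\]
Hence $M=Y+K-Y_0$ is a uniformly integrable c\`adl\`ag martingale, and
$Y_t\to0$ a.s. by the martingale convergence theorem. The processes
$Y,K,M$ are constant on $[\zeta,\infty)$, so $(Y,M)$ solves the BSDE.

{\em Step 4. Uniqueness for the BSDE.} Let $(Y',M')$ be a solution with
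$Y'$ of class (D), and put $D=Y'-Y$, $L=M'-M$. Taking $t=T$ in
(\ref{eq:bsde}) shows that $D_T=D_{T\wedge\zeta}$. Hence $D_T\to0$ as
$T\to\infty$, a.s. and in $L^1(P_x)$. Let $(\rho_k)$ be a localizing
sequence for $L$. Fix $0\le t<T$ and set
\[
\sigma=T\wedge\inf\{s\ge t:D_s\le0\},\qquad
\sigma_k=\sigma\wedge(\rho_k\vee t).
\]
By (A2), $f(X_s,Y'_s)\le f(X_s,Y_s)$ for $s\in[t,\sigma)$. Therefore
$D_t\le D_{\sigma_k}-(L_{\sigma_k}-L_t)$, and so
$D_t\le\BE_x(D_{\sigma_k}\,|\,\FF_t)$. Since $D$ is of class (D), we may
let $k\to\infty$. By right continuity $D_\sigma\le0$ on $\{\sigma<T\}$,
and we obtain
\[
D_t\le\BE_x(D_\sigma\,|\,\FF_t)\le\BE_x(|D_T|\,|\,\FF_t).
\]
Letting $T\to\infty$ gives $D_t\le0$ a.s. The same argument applies to
$-D$. As $D$ is c\`adl\`ag, $Y'$ and $Y$ are indistinguishable, and then
$M'=M$ by (\ref{eq:bsde}).
\end{proof}

\begin{remark}
The proof uses (A3$'$) only for $t<\zeta$. Symmetry and the measure $m$
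play no part in Sections \ref{sec2} and \ref{sec3}. The Dirichlet form
serves only to define $A^\mu$, the exceptional sets and quasi-continuity.
\end{remark}

\end{document}
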